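\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\id{\operatorname{id}}
\def\osc{\operatorname{osc}}
\def\supp{\operatorname{supp}}
\def\Cont{\operatorname{Cont}}
\def\Fix{\operatorname{Fix}^{\text{\rm trn}}}

\begin{document}

\title[A sharp threshold for Sandon's conjecture]
{Conformal factors, symplectic cuts and a sharp threshold for Sandon's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the existence of translated points without any bound on the contact Hofer
norm. On \emph{any} closed prequantization space of dimension $2n+1$, the time-one map
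of a contact isotopy with $\psi_t^*\lambda = e^{g_t}\lambda$ has a translated point whenever
$$
e^{g_t} < \frac{n+2}{n+1} \quad \text{for all } t.
$$
On the round sphere we determine the optimal constant, which is $\frac{n+1}{n}$. On $S^3$
no condition on the isotopy is needed. Optimality comes from new, elementary
counterexamples to Sandon's conjecture, whose conformal factors tend to $1$ as the
dimension grows. The existence proofs locate a heavy hypersurface in a symplectic cut of
the symplectization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,\xi)$ be a closed connected cooriented contact manifold of dimension
$2n+1 \geq 3$, and let $\lambda$ be a contact form. For $\psi \in \Cont_0(M,\xi)$ we write
$\psi^*\lambda = e^{g_\psi}\lambda$, and call $g_\psi$ the \emph{conformal exponent} and
$e^{g_\psi}$ the \emph{conformal factor}.

\begin{defn}[Sandon \cite{sandon}]
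A \emph{$\lambda$-translated point} of $\psi$ is a point $x$ such that $g_\psi(x) = 0$ and
$\psi(x)$ lies on the Reeb orbit of $x$. We write $\Fix_\lambda(\psi)$ for the set of these points.
\end{defn}

Sandon's contact analogue of the Arnold conjecture predicts in particular that
$\Fix_\lambda(\psi)$ is never empty. Cant \cite{cant} disproved this on the round sphere, and
Hedicke and Shelukhin \cite{hedicke-shelukhin} found further counterexamples. The problem
is therefore to find out how large a contactomorphism has to be in order to lose its
translated points.

A contact isotopy has two natural sizes, that of its Hamiltonian and that of its conformal
exponent. For the first, the answer is Shelukhin's conjecture: translated points exist as
long as the oscillation norm of the Hamiltonian is smaller than the minimal Reeb period. It
was proved in \cite{shelukhin} in the Liouville fillable case, and the general case is the
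main theorem of Oh's paper \cite{oh}. Cant and Hedicke \cite{cant-hedicke} showed that this
bound is sharp on the sphere. The present paper treats the second size.

\subsection{Statement of main results}

\begin{defn}
For $\psi \in \Cont_0(M,\xi)$ we put
$$
\gamma_\lambda(\psi) := \inf_{\{\psi_t\}} \ \max_{(t,x) \in [0,1]\times M} g_{\psi_t}(x) \ \geq 0,
$$
where $\{\psi_t\}$ runs over the contact isotopies from $\id$ to $\psi$.
\end{defn}

A bound on $\gamma_\lambda$ is one-sided: the isotopy may contract $\lambda$ arbitrarily
strongly. Its Hamiltonian may also be arbitrarily large, since composition with a strict
contact isotopy does not change $\gamma_\lambda$.

We call $(M,\lambda_0)$ a \emph{prequantization space} if the Reeb flow of $\lambda_0$ is a free
action of $\R/\Z$. The quotient is then a closed symplectic manifold $(B,\omega_B)$ with
integral symplectic class, and every such manifold arises in this way.

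\begin{thm}[Main Theorem]\label{thm:main}
Let $(M^{2n+1},\lambda_0)$ be a prequantization space, let $\lambda = e^h\lambda_0$, and let
$\psi \in \Cont_0(M,\xi)$. Then $\Fix_\lambda(\psi) \neq \emptyset$ in each of the following cases:
\begin{enumerate}
\item $\gamma_\lambda(\psi) + \osc h < \log \frac{n+2}{n+1}$.
\item $(M,\lambda_0)$ is the round sphere and $\gamma_\lambda(\psi) + \osc h < \log \frac{n+1}{n}$.
\end{enumerate}
\end{thm}

The constant in (1) depends only on the dimension. When $h = 0$ and the isotopy is strict,
(1) reduces to the existence of a fixed point for each Hamiltonian diffeomorphism of $B$.
The constant in (2) cannot be improved.

\begin{thm}[Sharpness]\label{thm:sharp}
On the round sphere $(S^{2n+1},\lambda_0)$ the following hold:
\begin{enumerate}
\item For each $\epsilon > 0$ there is $\psi \in \Cont_0$ with $\Fix_{\lambda_0}(\psi) = \emptyset$
and $\gamma_{\lambda_0}(\psi) < \log\frac{n+1}{n} + \epsilon$.
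\item There is $\psi \in \Cont_0$ with $\Fix_{\lambda_0}(\psi) = \emptyset$ and
$\max|g_\psi| < \frac2n$.
\end{enumerate}
\end{thm}

In analogy with the untanglement energy of \cite{oh}, we make the following definition.

\begin{defn}[Untanglement factor]
We put
$$
\kappa(M,\lambda) := \inf\{e^{\gamma_\lambda(\psi)} \mid \psi \in \Cont_0(M,\xi),\
\Fix_\lambda(\psi) = \emptyset\} \in [1,\infty].
$$
\end{defn}

\begin{cor}
Every prequantization space of dimension $2n+1$ satisfies
$\kappa(M,\lambda_0) \geq 1 + \frac{1}{n+1}$, and
$$
\kappa(S^{2n+1},\lambda_0) = 1 + \frac1n.
$$
\end{cor}

On the sphere we can also dispense with the control of the isotopy.

\begin{thm}\label{thm:maps}
A contactomorphism $\psi \in \Cont_0(S^{2n+1})$ has a $\lambda_0$-translated point in each of the
following cases:
\begin{enumerate}
\item $n = 1$ and $e^{g_\psi} < 2$ everywhere.
\item $\osc g_\psi < \log\frac{2n+2}{2n+1}$.
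\end{enumerate}
\end{thm}

By Theorem \ref{thm:sharp}, the constant in (1) is optimal and the one in (2) has the optimal
order $1/n$.

\begin{rem}
For $\lambda = \lambda_0$, translated points are the intersections of the graph
$\{(\psi(x),x,g_\psi(x))\} \subset M \times M \times \R$ with the closed submanifold of triples
$(y,x,0)$ with $x$ and $y$ on the same orbit. Translation along $\R$ separates the two, so a
transverse intersection has even cardinality. Thus on the round sphere a nondegenerate
$\psi$ as in Theorem \ref{thm:main} or \ref{thm:maps} has at least
$2 = \dim H^*(S^{2n+1};\Z_2)$ translated points, as Sandon's conjecture predicts.
\end{rem}

\subsection{Symplectic cuts and heavy hypersurfaces}

We cut the symplectization $((0,\infty) \times M, d(r\lambda_0))$ at $r = a$ and $r = b$ to obtain
a closed symplectic manifold. The conformal factor measures how far the lifted isotopy
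moves a level $\{r = \text{const}\}$. If the level never reaches the cuts, its motion extends
to a Hamiltonian isotopy of the closed manifold. If in addition there is no translated
point, the level is not heavy in the sense of Entov and Polterovich.

On the other hand some level is heavy, and the Seidel elements of the circle action keep it
away from both cuts by a ratio that tends to $\frac{n+2}{n+1}$ as $b/a \to \infty$. We treat
the low levels with $\psi_t$ and the high levels with $\psi_t^{-1}$, which is why a one-sided
bound suffices. For the sphere there is a heavy Clifford torus on the level
$r = \frac{n+1}{n}a$. The same torus explains the sharpness: we displace it, and then permute
the coordinates cyclically.

\subsection{Discussion and the relationship with other approaches}

The earlier existence results without a Hofer bound that we know of rest on the
nonvanishing of Rabinowitz Floer homology or of an equivariant invariant; see for example
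\cite{albers-merry, albers-fuchs-merry, cant-kilgore-zhang}. They apply to all of $\Cont_0$, and
hence not to the manifolds on which Sandon's conjecture fails. Theorem \ref{thm:main} applies
to such manifolds too.

Several ingredients are borrowed. Lemma \ref{lem:vanishing} is the constant spectrum argument
of Schwarz \cite{schwarz} and Ostrover \cite{ostrover}, of the kind applied to leafwise
intersections by Ginzburg \cite{ginzburg}. Shelukhin \cite{shelukhin-chord} uses a cut of the
symplectization of a prequantization space in his work on the chord conjecture. The heavy
torus comes from the theory of Fukaya, Oh, Ohta and Ono \cite{fooo-toric, fooo-bulk}. The
displacement in Appendix \ref{sec:planar} is a controlled version of McDuff's probes
\cite{mcduff-probes}. The commutator in Section \ref{sec:maps} is the one used by Buhovsky,
Humili\`ere and Seyfaddini \cite{bhs} in $C^0$ symplectic topology.

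Our results complement Shelukhin's conjecture and do not contain it. They need a periodic
Reeb flow, and we have no analogue for a general closed contact manifold. We also leave open
whether $\frac{n+1}{n}$ works for all prequantization spaces, and what the optimal constant is
for $n \geq 2$ when the isotopy is not controlled.

\bigskip
\noindent{\bf Convention and Notations:}
\begin{itemize}
\item $\osc h = \max h - \min h$. Isotopies start at the identity.
\item On a symplectic manifold, $\phi_H^t$ is the flow of $H$. The Hamiltonians
$(H \# K)_t = H_t + K_t \circ (\phi_H^t)^{-1}$ and $\overline H_t = -H_t \circ \phi_H^t$ generate
$\phi_H^t\phi_K^t$ and $(\phi_H^t)^{-1}$.
\item The round sphere is $\{\pi|z|^2 = 1\} \subset \C^{n+1}$, with $\lambda_0$ the restriction of
$\frac12\sum (x_jdy_j - y_jdx_j)$. Its symplectization is $\C^{n+1}\setminus\{0\}$, with $r = \pi|z|^2$.
\item Cohomology has coefficients in $\C$. A closed oriented submanifold and its Poincar\'e
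dual are denoted by the same letter.
\end{itemize}

\section{Basics of spectral invariants}\label{sec:basics}

Let $(X,\omega)$ be a closed connected symplectic manifold with integral class $[\omega]$. We
collect here the results from Floer theory that we use. As usual, they rest on virtual
techniques when $X$ is not semipositive.

Let $c(H)$ be the spectral invariant of $H \in C^\infty([0,1] \times X)$ associated with the unit
\cite{schwarz, oh-spectral, fooo-bulk}, with the sign convention of \cite{ep-rigid}. It has the
following properties:
\begin{itemize}
\item[(S1)] $c(H)$ belongs to the action spectrum of $H$, which has measure zero.
\item[(S2)] $c(0) = 0$, and
$\int_0^1 \min(H_t - K_t)\,dt \leq c(H) - c(K) \leq \int_0^1 \max(H_t - K_t)\,dt$.
\item[(S3)] $c(H \# K) \leq c(H) + c(K)$.
\end{itemize}
For $F \in C^\infty(X)$ put $\zeta(F) = \lim_{k\to\infty} c(kF)/k$.

\begin{defn}[Entov--Polterovich \cite{ep-rigid}]
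A compact set $A \subset X$ is \emph{heavy} if $\zeta(F) \geq \min_A F$ for all $F \in C^\infty(X)$.
\end{defn}

By (S2), $X$ is heavy. A compact set containing a heavy set is heavy. The next statement is a
special case of the theorem that a union of two Poisson commuting non-heavy sets is not heavy.

\begin{thm}[Mak--Sun--Varolgunes \cite{msv}]\label{thm:msv}
Let $\mu \in C^\infty(X)$ and let $I_1, I_2$ be compact intervals. If neither $\mu^{-1}(I_1)$ nor
$\mu^{-1}(I_2)$ is heavy, then $\mu^{-1}(I_1 \cup I_2)$ is not heavy.
\end{thm}

Let $*$ be the quantum product on $H^*(X) \otimes \C[[T]]$, in which curves of class $A$ have
weight $T^{\omega(A)}$. Write $v(x)$ for the least exponent of $T$ in $x$. We need the following
facts on the Seidel representation \cite{seidel}. The formula for $S_K$ is due to McDuff and
Tolman \cite[Theorem 1.10 and Section 3]{mcduff-tolman}. For the relation with $c$, see
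\cite{ep-calabi, mcduff-monodromy}.

\begin{thm}\label{thm:seidel}
Let $K$ generate a semifree action of $\R/\Z$ on $X$ with maximal fixed component $F_{\max}$, and
let $J$ be an invariant compatible almost complex structure. The Seidel element of the action,
multiplied by a suitable power of $T$, has the form
$$
S_K = F_{\max} + \sum_A a_A T^{\omega(A)},
$$
where $A$ runs over classes of nonconstant $J$-holomorphic stable spheres that meet $F_{\max}$.
Moreover
$$
S_K * S_{-K} = T^{\osc K}, \qquad c(kK) = k \max K - v(S_K^k) \quad (k \geq 1).
$$
\end{thm}

Since $v(x * y) \geq v(x) + v(y)$, it follows that
\begin{equation}\label{eq:zeta-seidel}
\zeta(K) \leq \max K - \frac{v(S_K^m)}{m} \quad \text{for every } m \geq 1.
\end{equation}

\begin{lem}\label{lem:vanishing}
Let $F \in C^\infty(X)$ and let $\Psi$ be a Hamiltonian diffeomorphism. Suppose that there is no
$y \in \supp F$ with $\Psi(y) \in \{\phi_F^s(y) \mid s \in \R\}$. Then $\zeta(F) \leq 0$.
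\end{lem}

\begin{proof}
Write $\Psi = \phi_K^1$. Let $x$ be a fixed point of the time-one map $\Psi\phi_F^s$ of
$K \# (sF)$, and put $y = \phi_F^s(x)$. Then $\Psi(y) = \phi_F^{-s}(y)$, so $y \notin \supp F$ and
$x = y$. The orbit of $x$ is therefore $\phi_K^t(x)$, and along it $K \# (sF)$ equals
$K_t + sF(x) = K_t$. Thus the spectrum of $K \# (sF)$ is contained in that of $K$.

By (S1) and (S2), $s \mapsto c(K \# (sF))$ is a continuous function with values in a set of
measure zero, and so is constant. As $sF = \overline K \# (K \# (sF))$, (S3) gives
$c(sF) \leq c(\overline K) + c(K)$ for all $s$.
\end{proof}

\part{Symplectic cuts and prequantization spaces}

\section{Symplectic cuts and translated points}

Let $(M,\lambda_0)$ be a prequantization space over $(B,\omega_B)$, and let
$SM = (0,\infty) \times M$ carry the form $d(r\lambda_0)$. For integers $0 < a < b$, let $X_{a,b}$
be the symplectic cut \cite{lerman} obtained from $[a,b] \times M$ by collapsing the Reeb orbits
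in the boundary. It is a closed symplectic manifold of dimension $2n+2$, and an $S^2$-bundle
$p: X_{a,b} \to B$.

The function $r$ descends to a smooth function $\mu$ that generates a semifree circle action.
The fixed components are the sections $D_a = \mu^{-1}(a)$ and $D_b = \mu^{-1}(b)$, and their
complement is $\{a < r < b\} \subset SM$. Restricting to a fiber and to $D_a$, we find
\begin{equation}\label{eq:class}
[\omega] = (b-a)D_b + a\,p^*[\omega_B].
\end{equation}
In particular $[\omega]$ is integral.

\begin{prop}\label{prop:not-heavy}
Let $\lambda = e^h\lambda_0$, and let $\psi_t$ be a contact isotopy whose conformal exponents with
respect to $\lambda$ satisfy $-\gamma_- \leq g_{\psi_t} \leq \gamma_+$. Put
$C_\pm = e^{\gamma_\pm + \osc h}$. If $\Fix_\lambda(\psi_1) = \emptyset$, then
$\mu^{-1}(I) \subset X_{a,b}$ is not heavy for any compact interval $I$ with
$$
I \subset (aC_+,\, b/C_-) \quad \text{or} \quad I \subset (aC_-,\, b/C_+).
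$$
\end{prop}

\begin{proof}
We have $g_{\psi^{-1}} = -g_\psi \circ \psi^{-1}$, and $\psi^{-1}$ has a translated point if and only
if $\psi$ does. So the second case follows from the first, applied to $\psi_t^{-1}$.

Let $I = [r_0,r_1] \subset (aC_+, b/C_-)$. Put $r' = re^{-h}$, so that $r\lambda_0 = r'\lambda$. In
the coordinates $(r',x)$ the isotopy lifts to the Hamiltonian isotopy
$$
\widehat\psi_t(r',x) = \left(r'e^{-g_{\psi_t}(x)},\, \psi_t(x)\right)
$$
of $SM$. On $\{r \in I\}$ the function $r'$ takes values in
$I' = [r_0e^{-\max h}, r_1e^{-\min h}]$, and
$$
\widehat\psi_t(\{r' \in I'\}) \subset \{r_0/C_+ \leq r \leq r_1C_-\} \subset \{a < r < b\}.
$$
Hence we can choose $f \in C_c^\infty(0,\infty)$ equal to $1$ on $I'$ such that $F = f(r')$
satisfies $\widehat\psi_t(\supp F) \subset \{a < r < b\}$ for all $t$. Cutting off the Hamiltonian
of $\widehat\psi_t$ outside the compact set $\bigcup_t \widehat\psi_t(\supp F)$, we obtain a
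Hamiltonian diffeomorphism $\Psi$ of $X_{a,b}$ that agrees with $\widehat\psi_1$ on $\supp F$.

The flow of $F$ preserves $r'$ and moves $x$ along its $\lambda$-Reeb orbit. So if $\Psi$ sent a
point $(r',x) \in \supp F$ into its own $F$-trajectory, then $x$ would be a translated point.
Lemma \ref{lem:vanishing} now gives $\zeta(F) \leq 0$, whereas $F = 1$ on $\mu^{-1}(I)$.
\end{proof}

\section{Seidel elements and estimates near the cuts}

\begin{prop}\label{prop:ends}
On $X_{1,b}$ we have
$$
\zeta(\mu) \leq b - \frac{b-1}{n+2}, \qquad
\zeta(-\mu) \leq -1 - \frac{b-1}{(n+1)(b-1)+1}.
$$
\end{prop}

\begin{proof}
Lift a compatible almost complex structure of $B$ to the horizontal distribution defined by
$\lambda_0$, and use a fixed rotation invariant complex structure on the fibers. This gives an
invariant compatible $J$ for which $p$ is holomorphic and $D_1$, $D_b$ are almost complex.

Let $C$ be a nonconstant $J$-holomorphic sphere. By \eqref{eq:class},
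$$
\omega(C) = (b-1)\, C \cdot D_b + d, \qquad d := \omega_B(p_*C) \geq 0.
$$
If $C \subset D_b$, then $\omega(C) = bd \geq b$. If $C$ meets $D_b$ without lying in it, then
$C \cdot D_b \geq 1$ by positivity of intersections. Thus every nonconstant stable sphere that
meets $D_b$ has area at least $b-1$.

We work in the quotient $R = H^*(X_{1,b}) \otimes \C[T]/(T^{b-1})$ of the quantum cohomology ring.
By the divisor axiom, a class $A \neq 0$ contributes to $D_b * x$ only if $A \cdot D_b \neq 0$, and
then its representatives meet $D_b$. Together with Theorem \ref{thm:seidel}, this shows that in $R$
\begin{equation}\label{eq:in-R}
D_b * x = D_b \cup x, \qquad S_\mu = D_b, \qquad D_b * S_{-\mu} = 0.
\end{equation}
Since $\dim X_{1,b} = 2n+2$, we get $S_\mu^{n+2} = 0$ in $R$, that is,
$v(S_\mu^{n+2}) \geq b-1$. The first inequality follows from \eqref{eq:zeta-seidel}.

Next let $V \subset H^*(X_{1,b})$ be the kernel of the cup product with $D_b$. It is graded, and it
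lies in positive degrees because $D_b \neq 0$. By \eqref{eq:in-R}, the subspace
$V_R = V \otimes \C[T]/(T^{b-1})$ is the annihilator of $D_b$ in $R$. It is therefore an ideal, and
it contains $S_{-\mu}$.

Modulo $T$, multiplication by $S_{-\mu}^{n+1}$ is the cup product with the top degree class
$D_1^{n+1}$, which vanishes on $V$. Hence
$$
S_{-\mu}^{n+1} * V_R \subset V_R \cap TR = TV_R.
$$
Applying this $b-1$ times to $S_{-\mu} \in V_R$, we find $S_{-\mu}^m = 0$ in $R$ for
$m = (n+1)(b-1)+1$. Since $\max(-\mu) = -1$, the second inequality follows from
\eqref{eq:zeta-seidel}.
\end{proof}

\section{Wrap-up of the proof of Theorem \ref{thm:main} (1)}

Suppose that $\Fix_\lambda(\psi) = \emptyset$. By hypothesis there is an isotopy from $\id$ to $\psi$
with $C_+ < \frac{n+2}{n+1}$, in the notation of Proposition \ref{prop:not-heavy}. The constant
$C_-$ is finite by compactness. For a sufficiently large integer $b$ we can choose $r_\pm$ with
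$$
C_+ < r_- < 1 + \frac{b-1}{(n+1)(b-1)+1}, \qquad
b - \frac{b-1}{n+2} < r_+ < \frac{b}{C_+},
$$
and such that $\max\{r_-, C_-\} < \sqrt b < r_+$. We cover $X_{1,b}$ by the preimages under $\mu$ of
$$
[1,r_-], \quad [r_-,\sqrt b], \quad [\sqrt b, r_+], \quad [r_+,b].
$$
Proposition \ref{prop:ends} gives $\zeta(-\mu) < -r_-$ and $\zeta(\mu) < r_+$, so the first and the
last sets are not heavy. The second interval lies in $(C_+, b/C_-)$ and the third in
$(C_-, b/C_+)$, so the two middle sets are not heavy by Proposition \ref{prop:not-heavy}. Three
applications of Theorem \ref{thm:msv} show that $X_{1,b}$ is not heavy, a contradiction. \qed

\part{The sharp threshold on the sphere}

This part does not use Theorems \ref{thm:msv} and \ref{thm:seidel}.

\section{The heavy torus and proof of Theorem \ref{thm:main} (2)}

For the round sphere, $X_{a,b}$ is the blow-up of $\C P^{n+1}$ at a point. It is a toric Fano
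manifold, with moment coordinates $x_j = \pi|z_j|^2$, $0 \leq j \leq n$, and moment polytope
$$
\{x_j \geq 0, \ a \leq x_0 + \cdots + x_n \leq b\}.
$$
The following combines \cite[Section 4]{fooo-toric}, which builds on \cite{cho-oh}, with
\cite[Theorem 1.6]{fooo-bulk}. The symplectic form need not be monotone.

\begin{thm}[Fukaya--Oh--Ohta--Ono]\label{thm:fooo}
Let $X$ be a toric Fano manifold with moment polytope $\{\langle v_i,x\rangle \geq c_i\}$, where the
$v_i$ are the primitive inward normals of the facets. Suppose that $W = \sum_i T^{-c_i}y^{v_i}$ has
a critical point over the Novikov field whose vector of valuations $x$ is interior to the
polytope. Then the torus fiber over $x$ is heavy.
\end{thm}

\begin{cor}\label{cor:torus}
For the round $S^{2n+1}$ and $b \geq n+3$, the level $\mu^{-1}(n+1) \subset X_{n,b}$ is heavy.
\end{cor}

\begin{proof}
With $Y = y_0 \cdots y_n$ we have $W = \sum_j y_j + T^{-n}Y + T^bY^{-1}$. The critical point
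equations are $y_j + T^{-n}Y - T^bY^{-1} = 0$. For $y_0 = \cdots = y_n = Tu$ they reduce to
$$
u^{n+2}(1 + u^n) = T^{b-n-2}.
$$
By Hensel's lemma, a root of $1 + u^n$ lifts to a solution $u$ that is a unit of $\C[[T]]$. So the
torus over $(1,\dots,1)$ is heavy, and it lies in $\mu^{-1}(n+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
Choose an isotopy with $C_+ < \frac{n+1}{n}$, and then $b \geq n+3$ with $b > (n+1)C_-$. Then
$n+1 \in (nC_+, b/C_-)$. If $\psi$ had no translated point, Proposition \ref{prop:not-heavy} would
contradict Corollary \ref{cor:torus}.
\end{proof}

\section{Untangling with small conformal factor}

Write $\rho(w) = \pi|w|^2$ for $w \in \C$, and let $\lambda_\C$ be the standard Liouville form of $\C$.

\begin{prop}\label{prop:example}
Let $G_t$ be a compactly supported Hamiltonian isotopy of $\C$ such that $G_1$ displaces the circle
$\{\rho = \frac1n\}$ from itself. Then there is a contact isotopy $\psi_t$ of $S^{2n+1}$ with
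$\Fix_{\lambda_0}(\psi_1) = \emptyset$ such that every value of $e^{g_{\psi_t}}$ has the form
\begin{equation}\label{eq:factor}
\frac{1 + \rho(w)}{1 + \rho(G_t(w))}, \qquad w \in \C.
\end{equation}
\end{prop}

\begin{proof}
We parametrize the complement of the circle $\{z_1 = \cdots = z_n = 0\}$ by
$$
\C \times S^{2n-1} \to S^{2n+1}, \qquad (w,u) \mapsto \frac{(w,u)}{\sqrt{1 + \rho(w)}}.
$$
In these coordinates $\lambda_0 = \beta/(1 + \rho)$, where $\beta$ is the sum of $\lambda_\C$ and the
round form of $S^{2n-1}$. Write $G_t^*\lambda_\C = \lambda_\C + dA_t$ with $A_t$ compactly supported,
and define
$$
\chi_t(w,u) = \left(G_t(w),\, e^{-2\pi iA_t(w)}u\right).
$$
Then $\chi_t^*\beta = \beta$, and $\chi_t$ extends by the identity to a contact isotopy of the
sphere. Its conformal factor is \eqref{eq:factor}.

Let $\sigma_t$ be a path in $U(n+1)$ from the identity to the cyclic permutation $\sigma_1$ of the
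coordinates, and put $\psi_t = \sigma_t\chi_t$. Unitary maps preserve $\lambda_0$, so
$g_{\psi_t} = g_{\chi_t}$.

Suppose that $z$ is a translated point of $\psi_1$. Since $g_{\chi_1}(z) = 0$, either $z$ lies on the
omitted circle and $\chi_1(z) = z$, or $z$ has coordinates $(w,u)$ with $\rho(G_1(w)) = \rho(w)$. In
both cases $\chi_1(z)$ and $z$ have the same vector of moduli $(|z_0|,\dots,|z_n|)$. The Reeb flow
also preserves this vector, so the vector is invariant under $\sigma_1$. Thus all the $|z_j|$ are
equal, which means that $\rho(w) = \frac1n$. Then $\rho(G_1(w)) = \frac1n$ as well, contrary to the
assumption on $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For (1), let $F_t$ be given by Lemma \ref{lem:planar} with $c = \frac1n$, and put $G_t = F_t^{-1}$.
Then $\rho(w) \leq \rho(G_t(w)) + \frac1n + 5\epsilon$, so \eqref{eq:factor} is at most
$1 + \frac1n + 5\epsilon$. Here $\epsilon > 0$ is arbitrary.

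For (2), choose $s$ with $\frac2n < s < e^{2/n} - 1$. The disc $\{\rho \leq \frac1n\}$ has less than
half the area of $\{\rho < s\}$, so it is displaced by a Hamiltonian isotopy $G_t$ supported in the
latter. Then \eqref{eq:factor} lies between $(1+s)^{-1}$ and $1+s$.
\end{proof}

\section{Removing the isotopy: proof of Theorem \ref{thm:maps}}\label{sec:maps}

Suppose that $\Fix_{\lambda_0}(\psi) = \emptyset$. Write $g = g_\psi$, and let $\widehat\psi$ be the
lift of $\psi$ to $\C^{n+1} \setminus \{0\}$. It multiplies $r$ by $e^{-g}$. Since $\psi$ preserves
the total volume, $\min g \leq 0 \leq \max g$.

\subsection{The three-sphere}

Assume $n = 1$ and $e^g < 2$. Choose $\delta > 0$ and $r_0 < 2$ with $r_0e^{-\max g} > 1 + \delta$.
By cutting off the lift of any isotopy from $\id$ to $\psi$, we obtain a compactly supported
symplectomorphism $\Phi$ of $\C^2$ that equals $\widehat\psi$ on $\{1 \leq r \leq 3\}$. The domain
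$\Phi(\{r < r_0\})$ is bounded by the star-shaped hypersurface $\widehat\psi(\{r = r_0\})$, so it
contains the ball $Q = \{r \leq 1 + \delta\}$.

The space of symplectic embeddings of a closed $4$-ball into an open $4$-ball is connected
\cite{mcduff-blowup}. By isotopy extension there is a symplectomorphism $\Theta$, compactly
supported in $\{r < r_0\}$, with $\Theta|_Q = \Phi^{-1}|_Q$. The map $\Phi\Theta$ is the identity on
$Q$ and near infinity, and equals $\widehat\psi$ on $\{r_0 \leq r \leq 3\}$.

For large $b$ it therefore induces a symplectomorphism $\Psi$ of $X_{1,b}$. This map fixes $D_1$ and
$D_b$, and so acts trivially on homology. The group of such symplectomorphisms of the one-point
blow-up of $\C P^2$ is connected \cite{abreu-mcduff}. As $X_{1,b}$ is simply connected, $\Psi$ is
Hamiltonian. Lemma \ref{lem:vanishing} gives $\zeta(f(\mu)) \leq 0$ for every $f$ supported in
$(r_0,3)$. Taking $f(2) = 1$ contradicts Corollary \ref{cor:torus}. \qed

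\subsection{Higher dimensions}

Assume $\osc g < \log\frac{2n+2}{2n+1}$. Choose $0 < \delta < 1$ and $r_0 < 2n+2$ with
$$
e^{-\osc g}\,r_0 - 2\delta > 2n+1.
$$
By cutting off the lift of any isotopy near the origin, we obtain a symplectomorphism $\Phi$ of
$\C^{n+1}$ that equals $\widehat\psi$ on $\{r \geq \delta\}$. Then $\Phi^{-1} = \widehat\psi^{-1}$ on
$\{r \geq e^{-\min g}\delta\}$. Consequently, on all of $\C^{n+1}$,
$$
r \circ \Phi \geq e^{-\max g}\,r - \delta, \qquad r \circ \Phi^{-1} \geq e^{\min g}\,r - \delta.
$$
Let $U_t$ be a path in $U(2n+2)$ from the identity to the swap $(z,w) \mapsto (w,z)$ of
$\C^{n+1} \times \C^{n+1}$, and put
$$
\Theta_t = (\Phi \times \id)\,U_t\,(\Phi^{-1} \times \id)\,U_t^{-1}.
$$
This is a symplectic, hence Hamiltonian, isotopy of $\C^{2n+2}$ with
$\Theta_1 = \Phi \times \Phi^{-1}$. With $r(z,w) = r(z) + r(w)$, it satisfies
$$
r \circ \Theta_t \geq e^{-\osc g}\,r - 2\delta.
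$$
So for large $b$ it keeps the shell $\{r_0 \leq r \leq 2n+3\}$ inside $\{2n+1 < r < b\}$. A cutoff
gives a Hamiltonian diffeomorphism of the cut $X_{2n+1,b}$ associated with $S^{4n+3}$ that equals
$\Phi \times \Phi^{-1}$ on this shell.

By Corollary \ref{cor:torus}, the level $r = 2n+2$ is heavy in that cut. Lemma
\ref{lem:vanishing} therefore provides a point $(z,w)$ of the shell and $\tau \in \R$ with
$$
\Phi(z) = e^{i\tau}z, \qquad \Phi(e^{i\tau}w) = w.
$$
At least one of $z$ and $e^{i\tau}w$ has $r > 1 > \delta$. Its radial projection to the sphere is a
translated point of $\psi$, a contradiction. \qed

\part{Appendix}
\appendix

\section{A controlled displacement of the disc}\label{sec:planar}

\begin{lem}\label{lem:planar}
Let $c, \epsilon > 0$ and $\Delta = \{\rho \leq c\} \subset \C$. There is a compactly supported
Hamiltonian isotopy $F_t$ with $F_1(\Delta) \cap \Delta = \emptyset$ and
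$\rho \circ F_t \leq \rho + c + 5\epsilon$ for all $t$.
\end{lem}

\begin{proof}
Use the coordinates $(\rho,\theta) \in (0,\infty) \times \R/\Z$, in which the area form is
$d\rho \wedge d\theta$. For a function $k(\theta)$ and a cutoff $\chi \in C_c^\infty(0,\infty)$ with
values in $[0,1]$, the equations
\begin{equation}\label{eq:flow}
\dot\rho = k'(\theta)\chi(\rho), \qquad \dot\theta = -k(\theta)\chi'(\rho)
\end{equation}
define a compactly supported Hamiltonian flow. We concatenate three isotopies.

\emph{Step 1.} Take $k(0) = 0$, $k'(0) = -c$ and $k' \leq \epsilon$ everywhere, and take $\chi = 1$ on
$[2\epsilon, 2c + 3\epsilon]$. Run \eqref{eq:flow} for time $1$. Then $\rho$ increases by at most
$\epsilon$, so the image $\Delta_1$ of $\Delta$ lies in $\{\rho \leq c + \epsilon\}$. The ray
$\{\theta = 0\}$ is invariant. Its segment $c + 2\epsilon \leq \rho \leq 2c + 3\epsilon$, which misses
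$\Delta$, is carried onto the segment $2\epsilon \leq \rho \leq c + 3\epsilon$. Hence $\Delta_1$ misses
the half-line $\ell = \{\theta = 0,\ \rho \geq 2\epsilon\}$.

\emph{Step 2.} Multiply $\operatorname{Im} w$ by a cutoff that is supported in $\{\rho < 4\epsilon\}$
and equals $1$ on $\{\rho \leq 3\epsilon\}$. The flow of this Hamiltonian preserves the real axis,
and at a suitable positive or negative time it carries $\ell$ onto $[0,\infty)$. It increases $\rho$
by less than $4\epsilon$. The image $\Delta_2$ of $\Delta_1$ is compact and misses $[0,\infty)$. So
for some $\delta > 0$ it lies in
$$
\{\delta \leq \rho \leq \delta^{-1},\ \delta \leq \theta \leq 1 - \delta\}.
$$

\emph{Step 3.} Take $k' \leq 1$ everywhere and $k' = 1$ on $[\delta, 1-\delta]$, and take $\chi = 1$ on
$[\delta, \delta^{-1} + c]$. Run \eqref{eq:flow} for time $c$. This increases $\rho$ by at most $c$
everywhere, and by exactly $c$ on $\Delta_2$. The final image of $\Delta$ therefore lies in
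$\{\rho > c\}$.
\end{proof}

\end{document}
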